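\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\h}{\sharp}
\newcommand{\gd}{G_{\delta}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\operatorname{Hom}}

\title[Squares of countably compact groups]{Countably compact groups whose squares are not selectively pseudocompact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H11, 22A05; Secondary 54B10, 54D20, 43A46.}
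\keywords{Countably compact group, selectively pseudocompact, property $\sharp$, Riesz product, basis exchange, uniquely homogeneous space}

\begin{document}

\begin{abstract}
We prove in ZFC that selective pseudocompactness is not productive in topological groups, which answers a question of Garc\'{\i}a-Ferreira and Tomita. For every $n\geq 1$ there is a group $G$ such that $G^n$ is countably compact and $G^{n+1}$ is not even selectively pseudocompact. An infinite power is never the first to fail.

The examples come from a sharper statement. Every infinite Abelian group $G$ that is torsion-free or of prime exponent, with $|G|=|G|^\omega\leq 2^{\cc}$, has a group topology in which a closed subset of a finite power of $G$ is countably compact exactly when it lies in finitely many affine subspaces of dimension at most $n$.

These groups have no infinite compact subsets and are Pontryagin reflexive. In the torsion-free case their only continuous self-maps are the maps $x\mapsto kx+a$ with $k\in\Z$. We deduce that there is an infinite countably compact uniquely homogeneous space.
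\end{abstract}

\maketitle

\section{Introduction}

A space is countably compact if each of its sequences has an accumulation point, and pseudocompact if each sequence of nonempty open sets has one. Neither property is preserved by products of spaces, but for topological groups the two behave differently. Comfort and Ross \cite{CR} proved that every product of pseudocompact groups is pseudocompact. Two countably compact groups may have a product that is not countably compact. This was shown by van Douwen \cite{vD} under Martin's Axiom and, four decades later, by Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS} in ZFC.

One would like to know whether products retain anything more than the Comfort--Ross theorem guarantees. The natural candidate was introduced in \cite{GO} under the name of strong pseudocompactness. A space is \emph{selectively pseudocompact} if from any nonempty open sets $U_1,U_2,\ldots$ one can pick points $x_j\in U_j$ so that $(x_j)$ has an accumulation point. Call a space \emph{countably pracompact} if it has a dense subset all of whose sequences accumulate in the space. Then
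\begin{align*}
\text{countably compact}&\Rightarrow\text{countably pracompact}\\
&\Rightarrow\text{selectively pseudocompact}\Rightarrow\text{pseudocompact}.
\end{align*}

The last implication cannot be reversed for groups \cite{GT}, and the reason has to do with scarcity of compact sets. Galindo and Macario \cite{GM} say that a group has \emph{property $\h$} if every character of every countable subgroup extends to a continuous character. They constructed pseudocompact topologies with this property on a large class of Abelian groups, and showed that such groups have no infinite compact subsets and are Pontryagin reflexive (see also \cite{ACDT}). Shakhmatov and Ya\~nez \cite{SY} then proved that no infinite Boolean group with property $\h$ is selectively pseudocompact. An infinite countably compact group cannot have property $\h$. We shall see that a form of this property can nevertheless appear in its square, and we use this to settle two questions.

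\begin{question}[\cite{GT}; see also \cite{TT1}]\label{Qprod}
Is the product of two selectively pseudocompact groups selectively pseudocompact?
\end{question}

\begin{question}[cf.\ Question 477 of \cite{Co}, and \cite{TT2}]\label{Qpow}
Which cardinals occur as the least $\alpha$ such that $G^\alpha$ is not selectively pseudocompact, $G$ being a topological group?
\end{question}

The answer to Question \ref{Qprod} is negative, even for countably compact factors, and the answer to Question \ref{Qpow} is: exactly the positive integers. All our proofs are in ZFC.

The examples are provided by Theorem \ref{main}, our main result. Let $G$ be an infinite Abelian group, torsion-free or of prime exponent, with $|G|=|G|^\omega\leq2^\cc$, and let $n\geq1$. If $G^n$ is countably compact, then so is every finite union of $n$-dimensional affine subspaces of $G^m$. We topologize $G$ so that $G^n$ is countably compact and \emph{every selectively pseudocompact subspace of every finite power of $G$ is contained in such a union}. Applied to graphs of functions, this yields the rigidity results of Section 6. For torsion-free $G$, the only continuous maps $G^m\to G$ are the affine maps with integer coefficients. In one of these groups we find an infinite countably compact subspace in which any point is sent to any other by exactly one homeomorphism.

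The closest earlier result is due to Bardyla, Ravsky and Zdomskyy \cite{BRZ}. They obtained, under Martin's Axiom, a countably compact Boolean group whose square is not countably pracompact. Tomita and Trianon-Fraga \cite{TT2} treated countable pracompactness of infinite powers by means of selective ultrafilters. Recent examples whose squares are not countably compact appear in \cite{RST}. To our knowledge Question \ref{Qprod} had not been answered under any set-theoretic hypothesis.

We make sequences accumulate by means of ultrafilters that live on rapidly growing finite blocks. This idea is from \cite{HMRS}. Trianon Fraga and Rodrigues \cite{TR} adapted it to prove that every torsion-free Abelian group of cardinality $\cc$ has a countably compact group topology without nontrivial convergent sequences. From them we take the use of relations of bounded height and the construction of characters by successive corrections. The new step is to control a character along an entire infinite sequence of $(n+1)$-tuples while respecting all the prescribed limits. An exchange argument shows that imposing a limit on $n$-tuples costs at most $n$ of the $n+1$ coordinates, and the growth of the blocks lets us charge each tuple only once. Thus one coordinate of every tuple remains under control.

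\subsection*{Notation and conventions}
Spaces are Tychonoff. Groups are Abelian, except in Theorem \ref{finite} and Corollaries \ref{answers} and \ref{unique}. We write $\N=\{1,2,\ldots\}$ and $\T=\mathbb R/\Z$, and $\|t\|$ is the distance from $t\in\T$ to $0$. A \emph{character} is any homomorphism into $\T$. Characters extend from subgroups, and $\ho(G,\T)$ is a compact group under pointwise convergence. A sequence \emph{accumulates} at $a$ if every neighbourhood of $a$ contains its terms for infinitely many indices. By \cite{CR}, a pseudocompact group is a $\gd$-dense subgroup of a compact group.

Throughout, $R$ is either $\Z$ or the field $\Z(p)$ with $p$ elements, $p$ prime, and $\F$ is its field of fractions. An \emph{$R$-group} is an infinite torsion-free $R$-module, that is, an infinite group that is torsion-free or of exponent $p$, respectively. Its characters take values in $\T_R$, where $\T_\Z=\T$ and $\T_{\Z(p)}$ is the subgroup of $\T$ of order $p$. We fix $\tau\in\T_R$ with $\|\tau\|\geq1/3$. On $\Z(p)$ we put $|0|=0$ and $|c|=1$ for $c\neq0$. The \emph{height} of a finitely supported vector $(c_i)$ over $R$ is $\max|c_i|$.

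Families are indexed, and a union of families is indexed by the disjoint union of the index sets. A \emph{relation} on a family $(z_i)$ in $G$ is a finitely supported vector $(c_i)$ over $R$ with $\sum c_iz_i=0$. The family is \emph{$(L_i)$-independent} if it has no nonzero relation with $|c_i|\leq L_i$ for all $i$. When all $L_i$ equal $L$ we say \emph{$L$-independent}. Applied to a family of tuples, these notions and that of linear independence refer to the family of all their coordinates. The coordinates of $y\in G^{n+1}$ are $y(0),\ldots,y(n)$.

Let $G$ be an $R$-group. A \emph{flat} (or affine subspace) in $G^m$ is the solution set, if nonempty, of a finite system of equations $c\cdot x=g$ with $c\in R^m$ and $g\in G$. Its \emph{dimension} is $m$ minus the rank of the system. \emph{Hyperplanes} are flats of dimension $m-1$. We need two elementary facts.
\begin{itemize}
\item[(F1)] In any Hausdorff group topology on $G$, a flat of dimension $d$ is closed and homeomorphic to $G^d$. Indeed, by the Smith normal form, a translation and a matrix in $GL_m(R)$ carry it onto $G^d\times\{0\}$.
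\item[(F2)] A product of $m$ infinite subsets of $G$ is not covered by finitely many hyperplanes of $G^m$. Indeed, a hyperplane contains at most $r^{m-1}$ points of a product of $m$ sets of size $r$.
\end{itemize}

\section{A graded version of property $\h$}

\begin{definition}
Let $G$ be an $R$-group, let $n\geq0$, and let $H=(H_j)_{j\in\N}$ be a sequence of positive integers. A sequence $(y_j)_{j\in\N}$ in $G^{n+1}$ is \emph{$H$-sparse} if a finite sum $\sum_j c_j\cdot y_j$, with $c_j\in R^{n+1}$ of height at most $H_j$, vanishes only when all $c_j=0$.

A totally bounded $R$-group $G$ has \emph{property $\h_n$} if, for some $H$, no $H$-sparse sequence in $G^{n+1}$ accumulates at $0$.
\end{definition}

Property $\h$ implies property $\h_0$; see Corollary \ref{sharpzero}. The next lemma links the definition to Question \ref{Qprod}. Its proof develops the construction, in \cite[Section 3]{SY}, of open sets all of whose selections are independent.

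\begin{lemma}\label{flats}
Let $G$ be a totally bounded $R$-group with property $\h_n$ and let $m\in\N$. Every selectively pseudocompact subspace $X$ of $G^m$ is covered by finitely many flats of dimension at most $n$.
\end{lemma}

\begin{proof}
There is nothing to prove if $m\leq n$. Let $m=n+1$ and suppose that $X$ is not covered by finitely many hyperplanes. Let $K$ be the compact completion of $G$. By compactness there is $z\in K^{m}$ such that $X\cap U$ is not covered by finitely many hyperplanes for any neighbourhood $U$ of $z$. Let $H$ witness property $\h_n$, and let $C_j$ be the finite set of nonzero vectors in $R^m$ of height at most $H_j$.

We choose closed symmetric neighbourhoods $V_j$ of $0$ in $K$, starting with $V_0=K$. Suppose $V_{j-1}$ is given. For $c\in C_j$ the set $\{x\in G^m\colon c\cdot x=c\cdot z\}$ is empty or a hyperplane. Hence there is $x\in X$ with $c\cdot(x-z)\in\operatorname{int}V_{j-1}\setminus\{0\}$ for all $c\in C_j$. Take $V_j$ so small that $V_j+V_j\subseteq V_{j-1}$ and that $x-z$ belongs to the open set
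\[
O_j=\{w\in K^m\colon c\cdot w\in\operatorname{int}V_{j-1}\setminus(V_j+V_j+V_j)\text{ for all }c\in C_j\}.
\]

The sets $X\cap(z+O_j)$ are nonempty and open in $X$. So there are $w_j\in O_j$ such that the points $x_j=z+w_j$ lie in $X$ and accumulate at some $a\in X$. Since $C_j$ contains the unit vectors, $O_j\subseteq V_{j-1}^m$. Therefore all coordinates of $a-z$ lie in the subgroup $N=\bigcap_jV_j$.

The sequence $y_j=x_j-a$ accumulates at $0$, so it is not $H$-sparse. Take a nontrivial vanishing sum $\sum_l c_l\cdot y_l$ with $c_l\in C_l\cup\{0\}$, and let $j$ be least with $c_j\neq0$. For some $r\geq j$ we get
\[
c_j\cdot w_j\in-\sum_{l>j}c_l\cdot w_l+N\subseteq V_j+V_{j+1}+\cdots+V_r+N\subseteq V_j+V_j+V_j .
\]
This contradicts $w_j\in O_j$.

Now let $m>n+1$. Continuous images of $X$ are selectively pseudocompact. So for each set $I$ of $n+1$ coordinates, the projection of $X$ to $G^I$ is covered by finitely many hyperplanes. Hence $X$ is covered by finitely many flats, each defined by a system that contains, for every $I$, a nontrivial equation in the variables of $I$. The solution space in $\F^m$ of the associated homogeneous system projects onto no $\F^I$, so its dimension is at most $n$.
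\end{proof}

\begin{corollary}\label{nocompact}
In a totally bounded $R$-group with property $\h_n$, no product of $n+1$ infinite subsets is selectively pseudocompact. In particular, all compact subsets are finite.
\end{corollary}

\begin{proof}
Combine Lemma \ref{flats} with (F2).
\end{proof}

Only finite products need to be considered in Questions \ref{Qprod} and \ref{Qpow}, as we now show.

\begin{theorem}\label{finite}
A product of topological groups, not necessarily Abelian, is selectively pseudocompact if, and only if, all its finite subproducts are.
\end{theorem}

\begin{proof}
Necessity is clear. A sequence of basic open sets involves only countably many coordinates, so for sufficiency we may assume that the product is $G=\prod_{i\in\N}G_i$. Let $U_j\subseteq G$, $j\in\N$, be nonempty basic open sets.

Each $G_i$ is $\gd$-dense in a compact group, and compact groups are projective limits of metrizable ones. So there are continuous homomorphisms $\pi_i$ of $G_i$ onto compact metrizable groups $L_i$, and nonempty open sets $O_j\subseteq\prod_iL_i$, such that $\pi^{-1}(O_j)\subseteq U_j$, where $\pi=\prod_i\pi_i$. After shrinking the $O_j$ and passing to a subsequence, we may assume that they converge to a point $\pi(a)$, $a\in G$.

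Partition $\N$ into infinite sets $J_m$, $m\in\N$. For each $m$, the hypothesis provides points $x_j\in\pi^{-1}(O_j)$, $j\in J_m$, whose projections to $G_1\times\cdots\times G_m$ accumulate at a point $(b_1,\ldots,b_m)$. Necessarily $\pi_i(b_i)=\pi_i(a_i)$. Multiply these $x_j$ on the right by
\[
(b_1^{-1}a_1,\ldots,b_m^{-1}a_m,1,1,\ldots)\in\ker\pi .
\]
They stay in $\pi^{-1}(O_j)$, and their projections now accumulate at $(a_1,\ldots,a_m)$. Once this is done for every $m$, the whole sequence $(x_j)$ accumulates at $a$.
\end{proof}

\section{Interpolation on torsion-free groups and groups of prime exponent}

When $Y$ is empty, part (1) of the following lemma is the uniform Kronecker lemma of \cite[Section 3]{TR}. We need to keep the character small on an infinite family as well, with a bound $Q$ that does not depend on that family. The tool is a Riesz product.

\begin{lemma}\label{interp}
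Given $N\in\N$ and $0<\eps<1/2$, there are positive integers $Q=Q(N,\eps)$ and $L_l=L_l(N,\eps)$, $l\in\N$, with the following property. Let $Y=(y_l)$ be an $(L_l)$-independent family in an $R$-group $G$, indexed by a subset of $\N$.
\begin{enumerate}
\item Let $Z=(z_i)$ be a family of at most $N$ elements of $G$ and let $t_i\in\T_R$. Suppose that $\sum c_it_i=0$ whenever $(c_i)$ is the $Z$-part of a relation of height at most $Q$ on $Z\cup Y$. Then some character $\chi$ of $G$ satisfies $\|\chi(z_i)-t_i\|\leq\eps$ and $\|\chi(y_l)\|\leq\eps$ for all $i$ and $l$.
\item Some character $\chi$ of $G$ satisfies $\|\chi(y_l)-\tau\|\leq\eps$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R=\Z(p)$, take $Q=L_l=1$. The required values then respect all relations, so a character takes them exactly. Assume that $R=\Z$.

Let $\varphi(s)=(2/\eps)\max\{0,1-2\|s\|/\eps\}$ for $s\in\T$, and put $C=\varphi(0)^N$. The Fourier coefficients of $\varphi$ lie in $[0,1]$ and tend to $0$, and $\widehat\varphi(0)=1$. The Fej\'er means $F$ of $\varphi$ are trigonometric polynomials that converge uniformly to $\varphi$ and satisfy
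\[
0\leq F\leq\varphi(0),\qquad 0\leq\widehat F\leq\widehat\varphi,\qquad\widehat F(0)=1.
\]
Fix a Fej\'er mean $F$ such that $|\prod_i\varphi(s_i)-\prod_iF(s_i)|\leq1/4$ for all products of at most $N$ factors. Choose $Q\geq\deg F$ so that $\widehat\varphi(d)\leq1/(4C)$ whenever $|d|>Q$.

For each $l$ choose a trigonometric polynomial $\psi_l\geq0$ such that $\psi_l(s)\geq1$ for $\|s\|\geq\eps$ and $\int\psi_l\varphi<2^{-l}/(4C)$. This is possible because $\varphi(s)=0$ for $\|s\|\geq\eps/2$. Then choose a Fej\'er mean $F_l$ of $\varphi$ with $\int\psi_lF_l<2^{-l}/(4C)$, and put $L_l=2\deg F_l+\deg\psi_l$.

The hypotheses pass to subfamilies of $Y$, so by compactness of $\ho(G,\T)$ we may assume that $Y$ is finite. Let $d\chi$ be the normalized Haar measure of $\ho(G,\T)$ and let $d\mu=\prod_lF_l(\chi(y_l))\,d\chi$. For $g\in G$,
\begin{equation}\label{fourier}
m(g):=\int e^{2\pi i\chi(g)}\,d\mu=\sum\prod_l\widehat{F_l}(d_l),
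\end{equation}
the sum being over all $(d_l)$ with $|d_l|\leq\deg F_l$ and $g+\sum d_ly_l=0$. By independence the sum has at most one term, $m(0)=1$, and $m(dy_l)=\widehat{F_l}(-d)$ for $|d|\leq\deg\psi_l$. So $\mu$ is a probability measure and $\int\psi_l(\chi(y_l))\,d\mu=\int\psi_lF_l$. It follows that
\begin{equation}\label{bad}
\mu\{\chi\colon\|\chi(y_l)\|>\eps\text{ for some }l\}<\frac1{4C}.
\end{equation}
The same computation, with every $F_l$ and $\psi_l$ translated by $\tau$, proves (2).

For (1), expand
\[
\int\prod_iF(\chi(z_i)-t_i)\,d\mu=\sum_{c}\Bigl(\prod_i\widehat F(c_i)\Bigr)e^{-2\pi i\,c\cdot t}\,m(c\cdot z),
\]
where $c$ runs over the vectors of height at most $\deg F$. If $c$ is the $Z$-part of a relation of height at most $Q$, its term is nonnegative, and the term of $c=0$ is $1$. For any other $c$, the number $m(c\cdot z)$ is either zero or a product as in \eqref{fourier} with some $|d_l|>Q$, so it is at most $1/(4C)$. Since $\sum_c\prod_i\widehat F(c_i)\leq C$, these other terms contribute at most $1/4$ in absolute value. The integral is thus at least $3/4$, and
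\[
\int\prod_i\varphi(\chi(z_i)-t_i)\,d\mu\geq\frac12 .
\]
The last integrand is bounded by $C$, so it is positive on a set of measure at least $1/(2C)$. A point of this set outside the set in \eqref{bad} is the character we want.
\end{proof}

As a first application we extend the theorem of \cite{SY} mentioned in the introduction to the torsion-free groups constructed in \cite{GM}.

\begin{corollary}\label{sharpzero}
A totally bounded $R$-group with property $\h$ has property $\h_0$. Hence its selectively pseudocompact subspaces are finite.
\end{corollary}

\begin{proof}
Put $H_j=L_j(1,1/6)$. If $(y_j)$ is $H$-sparse, Lemma \ref{interp}(2) gives a character with $\|\chi(y_j)\|\geq1/6$ for all $j$. By property $\h$ it can be taken continuous. Now apply Corollary \ref{nocompact}.
\end{proof}

\section{Exchange properties of independent families}

This section contains the algebraic reason why $n$-tuples cannot use up all the coordinates of $(n+1)$-tuples. The first step in the next proof is the linear case of the partition exchange theorem of Greene and Magnanti \cite{GrM}.

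\begin{lemma}\label{exchange}
Let $V$ be a vector space. Let $(b_s)_{s\in S}$ and $(y_j)_{j\in J}$ be finite families in $V^n$ and $V^{n+1}$, respectively, each of them linearly independent. Then $S$ can be partitioned into $(n+1)!$ sets, possibly empty, so that for each part $T$ there is $i\in\{0,\ldots,n\}$ for which $(b_s)_{s\in T}\cup(y_j(i))_{j\in J}$ is linearly independent.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $V$ has finite dimension. Write $b_s=(b_s',v_s)$ with $b'_s\in V^{n-1}$ and $v_s\in V$. Extend the vectors $y_j(i)$ to a basis of $V$, and split this basis into sets $P_0,\ldots,P_n$ with $y_j(i)\in P_i$.

The matrix whose rows are the coordinates of the $v_s$ has a nonzero minor of order $|S|$. Take the Laplace expansion of this minor along the groups of columns determined by $P_0,\ldots,P_n$. A nonzero term gives a partition $S=S_0\cup\cdots\cup S_n$ such that, for each $r$, the rows in $S_r$ are linearly independent on the columns in $P_r$. Therefore
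\[
(v_s)_{s\in S_r}\cup(y_j(i))_{j\in J,\,i\neq r}
\]
is linearly independent.

Modulo the span of $(v_s)_{s\in S_r}$, the family of $(n-1)$-tuples $(b_s')_{s\in S_r}$ is linearly independent, and so is the family of $n$-tuples $(y_j(i))_{i\neq r}$, $j\in J$. The inductive hypothesis, applied in this quotient, partitions $S_r$ into $n!$ sets. For each of them, say $T$, some family $(b'_s)_{s\in T}\cup(y_j(i))_{j\in J}$ is independent in the quotient. Adding $(v_s)_{s\in T}$ to it gives an independent family in $V$.
\end{proof}

Our families will only be independent up to a given height; they may, for instance, lie in a cyclic group. We therefore transfer Lemma \ref{exchange} to relations of bounded height. The treatment of $E$ below corresponds to the deletion arguments of \cite{HMRS} and \cite[Section 4]{TR}.

\begin{lemma}\label{select}
Given $N,Q\in\N$, there is $M=M(N,Q)\in\N$ with the following property. Let $G$ be an $R$-group and $n\geq 1$. Let $B=(b_s)_{s\in S}$ in $G^n$ and $Y=(y_j)_{j\in J}$ in $G^{n+1}$ each be $M$-independent, and let $E$ be a family in $G$ with $n|S|+|E|\leq N$. Then there are $J'\subseteq J$ and, for $1\leq h\leq(n+1)!$, sets $T_h\subseteq S$ and indices $i_h\in\{0,\ldots,n\}$ such that:
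\begin{enumerate}
\item $|J'|\leq n|S|$ and $|S\setminus\bigcup_hT_h|\leq(n+1)!\,|E|$.
\item For each $h$, every relation of height at most $Q$ on
\[
(b_s)_{s\in T_h}\cup E\cup(y_j(i_h))_{j\in J'}\cup(y_j)_{j\in J\setminus J'}
\]
has zero coefficients on $(b_s)_{s\in T_h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to repetition of equations, there are finitely many homogeneous linear systems over $R$ with at most $N+1$ unknowns and coefficients of absolute value at most $Q$. Choose $\Lambda\in\N$ so that each of them that has a nonzero solution over $\F$ has one over $R$ of height at most $\Lambda$. Put $M=(N+1)\Lambda Q$.

Let $V_0$ be the $\F$-vector space with one basis vector for each coordinate of a member of $B$ or $Y$ and one for each member of $E$. Let $W\subseteq V_0$ be spanned by the relations of height at most $Q$ on $B\cup E\cup Y$.

Suppose that $w_1,\ldots,w_r$, with $r\leq N+1$, are linearly independent relations of height at most $Q$. We claim that no nontrivial combination $\sum\lambda_lw_l$ is supported on $B$ alone or on $Y$ alone. Either condition is a system of the above kind in the $\lambda_l$. A nonzero solution would thus yield a nonzero relation of height at most $M$ on $B$ or on $Y$, and the claim follows.

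If $\dim W>N$ we could take $r=N+1$, and some nontrivial combination would vanish on the at most $N$ coordinates that belong to $B\cup E$. Hence $\dim W\leq N$, and the claim applies to a basis of $W$. This shows that each of $B$ and $Y$ is linearly independent in $V=V_0/W$. We work in $V$ from now on.

By the Steinitz exchange lemma, $B\cup Y$ becomes linearly independent after deleting at most $n|S|$ of the vectors $y_j(i)$. Let $J'$ consist of the indices $j$ of the deleted vectors. Modulo the span of the coordinates of $(y_j)_{j\notin J'}$, both $B$ and $(y_j)_{j\in J'}$ are independent. Lemma \ref{exchange} gives a partition of $S$ into sets $T'_h$, and indices $i_h$, such that $(b_s)_{s\in T_h'}$ is independent modulo the span of $(y_j(i_h))_{j\in J'}\cup(y_j)_{j\notin J'}$.

Factoring out $E$ as well lowers the rank of $(b_s)_{s\in T_h'}$ by at most $|E|$. So independence is restored by deleting at most $|E|$ elements of $T_h'$. Let $T_h$ be what remains. Then (1) holds. So does (2), because every relation of height at most $Q$ is a linear dependence in $V$.
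\end{proof}

\section{Countably compact groups with property $\h_n$}

Fix $n\geq1$ and an $R$-group $G$ of cardinality $\kappa=\kappa^\omega\leq2^\cc$. We first prescribe limits for enough sequences in $G^n$, and then look for characters that respect them.

Starting from $e_1=1$, define for $k\in\N$
\begin{gather*}
N_k=k\,(n+1)!\,e_k,\qquad e_{k+1}=e_k+nN_k+(n+1)(nN_k+1),\\
\eps_k=2^{-k}/10,\qquad Q_k=Q(e_{k+1},\eps_k),\qquad M_k=M(e_{k+1},Q_k),
\end{gather*}
with the functions of Lemmas \ref{interp} and \ref{select}. Let $H_j$ be the largest of the numbers
\[
M_k\quad\text{and}\quad L_{(n+1)j+i}(e_{k+1},\eps_k),\qquad 1\leq k\leq j,\quad0\leq i\leq n.
\]
\emph{Sparse} will mean $H$-sparse for this $H$. If $(y_j)$ is sparse in $G^{n+1}$, we give $y_j(i)$ the index $l=(n+1)j+i$. Then every subfamily of $(y_j)_{j\geq k}$ can serve as $Y$ both in Lemma \ref{interp}, with parameters $(e_{k+1},\eps_k)$, and in Lemma \ref{select}, with parameters $(e_{k+1},Q_k)$.

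Kunen \cite{Ku} proved that $\beta\N\setminus\N$ has $2^\cc$ weak $P$-points, that is, points outside the closure of every countable set of other points. Let $u_\alpha$, $\alpha<\kappa$, be distinct weak $P$-points. A countable set of them is discrete, so its members contain pairwise disjoint subsets of $\N$. (For $\kappa=\cc$, free ultrafilters on the members of an almost disjoint family would do.) Put
\[
\Omega=\{(k,s)\colon k\in\N,\ 1\leq s\leq N_k\},
\]
and call a subset of $\Omega$ \emph{large} if, for each $k$, it omits at most $N_k/k$ of the points $(k,s)$. Any $r$ large sets have a common point $(k,s)$ for every $k>r$. So there is an ultrafilter $p_\alpha$ on $\Omega$ that contains all large sets and all sets $\{(k,s)\in\Omega\colon k\in A\}$ with $A\in u_\alpha$. It is free because $u_\alpha$ is.

Let $P$ be a maximal linearly independent subset of $G$. Then $|P|=\kappa$, and $G$ embeds in the $\F$-vector space with basis $P$. So every element of $G$, and every tuple, has a finite support in $P$. For $D\subseteq P$ let $G_D$ be the subgroup of elements supported in $D$. Split $P$ into two sets $P_0$ and $P_1$ of cardinality $\kappa$.

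A sequence in $G^d$ is \emph{generic} if each hyperplane contains its terms for only finitely many indices. List the generic sequences of $G^n$ as $\mathbf x^\alpha$, $\alpha<\kappa$. Choose recursively $a^\alpha\in P_1^n$ with distinct coordinates, none of which is a coordinate of an earlier $a^\beta$ or lies in the support of a term of any $\mathbf x^\beta$ with $\beta\leq\alpha$. Fewer than $\kappa$ elements are excluded at each step.

Finally, choose terms $x^\alpha_{k,s}$, $(k,s)\in\Omega$, of $\mathbf x^\alpha$, with distinct indices, so that each of the families
\[
B_k^\alpha=(x^\alpha_{k,s}-a^\alpha)_{1\leq s\leq N_k}
\]
is $M_k$-independent. They can be chosen one at a time, since each new term has to avoid only finitely many hyperplanes.

\begin{definition}
A set $D\subseteq P$ is \emph{saturated} if, whenever it contains a coordinate of $a^\alpha$, it contains all of them and the supports of all terms of $\mathbf x^\alpha$. For such $D$, a character $\chi$ of $G_D$ is \emph{admissible} if
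\begin{equation}\label{adm}
p_\alpha\text{-}\lim_{(k,s)}\chi(x^\alpha_{k,s})=\chi(a^\alpha)\qquad\text{whenever }a^\alpha\in D^n,
\end{equation}
where $\chi$ is applied coordinatewise.
\end{definition}

Every countable subset of $P$ is contained in a countable saturated set, and $P$ itself is saturated.

\begin{lemma}\label{extend}
Let $D$ be saturated. Every admissible character of $G_D$ extends to an admissible character of $G$, and the values of the extension on $P_0\setminus D$ can be prescribed arbitrarily in $\T_R$.
\end{lemma}

\begin{proof}
For $\alpha\leq\kappa$, let $D_\alpha$ consist of $D$ and of the elements of $P$ that are not coordinates of any $a^\beta$ with $\beta\geq\alpha$. These sets form a continuous increasing chain with $P_0\subseteq D_0$ and $D_\kappa=P$. Since $P_0\setminus D$ is independent modulo $G_D$, we can extend the character to $G_{D_0}$ with the prescribed values.

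Suppose it has been extended to $G_{D_\alpha}$. This group contains the coordinates of all terms of $\mathbf x^\alpha$. If $a^\alpha\in D^n$ there is nothing to do. Otherwise the coordinates of $a^\alpha$ are independent modulo $G_{D_\alpha}$. We then define $\chi(a^\alpha)$ to be the limit in \eqref{adm} and extend to $G_{D_{\alpha+1}}$. At limit stages we take unions.
\end{proof}

The next proposition is the core of the construction.

\begin{proposition}\label{approx}
Let $\chi_0$ be a character of $G$, let $g\in G$, and let $(y_j)$ be a sparse sequence in $G^{n+1}$. Let $D$ be a countable saturated set containing the supports of $g$ and of all $y_j$. Then $G_D$ has an admissible character $\chi$ such that
\[
\|(\chi-\chi_0)(g)\|\leq\frac1{10}\quad\text{and}\quad\min_{0\leq i\leq n}\|(\chi-\chi_0)(y_j(i))\|\leq\frac1{10}\quad\text{for all }j.
\]
\end{proposition}

\begin{proof}
The set $\Delta=\{\alpha\colon a^\alpha\in D^n\}$ is countable. Choose pairwise disjoint sets $A_\alpha\in u_\alpha$, $\alpha\in\Delta$. Put $B_k=B_k^\alpha$ if $k\in A_\alpha$, and let $B_k$ be empty if $k$ lies in no $A_\alpha$. We write $b_{k,s}$ for the members of $B_k$.

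\emph{Step 1: splitting the blocks.} We define families $E_k$ in $G$ with $|E_k|\leq e_k$ and sets $J_k\subseteq\{j\in\N\colon j\geq k\}$, starting with $E_1=(g)$ and $J_1=\N$. Given $E_k$ and $J_k$, apply Lemma \ref{select}, with parameters $(e_{k+1},Q_k)$, to $B_k$, $(y_j)_{j\in J_k}$ and $E_k$. We obtain $J'_k\subseteq J_k$, sets $T_{k,h}$ and indices $i_{k,h}$. If $k\in J_k$, add $k$ to $J'_k$. This can only shrink the families in part (2) of that lemma, so (2) remains true, and $|J'_k|\leq nN_k+1$. Put
\[
J_{k+1}=J_k\setminus J_k',
\]
and let $E_{k+1}$ consist of $E_k$ and of all coordinates of $B_k$ and of $(y_j)_{j\in J_k'}$. Then $|E_{k+1}|\leq e_{k+1}$ and $k\notin J_{k+1}$. The sets $J'_k$, $k\in\N$, partition $\N$.

\emph{Step 2: choosing the parts.} This is done after Step 1 has been completed for all $k$. For $k\in A_\alpha$ the sets $T_{k,h}$ cover all but at most $(n+1)!\,e_k=N_k/k$ elements of $\{1,\ldots,N_k\}$. Since $p_\alpha$ contains every large set and $h$ takes only $(n+1)!$ values, there is $h(\alpha)$ with
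\begin{equation}\label{inultra}
\{(k,s)\colon k\in A_\alpha,\ s\in T_{k,h(\alpha)}\}\in p_\alpha .
\end{equation}
For $k\in A_\alpha$ put $T_k=T_{k,h(\alpha)}$ and $i_k=i_{k,h(\alpha)}$. For the remaining $k$ put $T_k=\emptyset$ and $i_k=i_{k,1}$.

\emph{Step 3: correcting the character.} We define characters $\chi_k=\chi_{k-1}+\eta_k$ of $G$. Given $\chi_{k-1}$, apply Lemma \ref{interp}(1), with parameters $(e_{k+1},\eps_k)$, to
\[
Z=(b_{k,s})_{s\in T_k}\cup E_k\cup(y_j(i_k))_{j\in J'_k}\quad\text{and}\quad Y=(y_j)_{j\in J_{k+1}},
\]
both regarded as families of coordinates. The target value is $-\chi_{k-1}(b)$ at each coordinate $b$ of $(b_{k,s})_{s\in T_k}$, and $0$ on the rest of $Z$. We have $|Z|\leq e_{k+1}$, and the hypothesis on relations holds by Lemma \ref{select}(2). We get a character $\eta_k$ such that
\begin{itemize}
\item[(a)] $\|\chi_k(b)\|\leq\eps_k$ for each coordinate $b$ of $(b_{k,s})_{s\in T_k}$;
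\item[(b)] $\|\eta_k(z)\|\leq\eps_k$ if $z$ belongs to $E_k$, if $z=y_j(i_k)$ with $j\in J_k'$, or if $z$ is a coordinate of $y_j$ with $j\in J_{k+1}$.
\end{itemize}
Let $\chi$ be an accumulation point of $(\chi_k)$ in $\ho(G,\T)$.

\emph{Step 4: verification.} A coordinate $b$ of $b_{k,s}$, $s\in T_k$, belongs to $E_l$ for all $l>k$. By (a) and (b), $\|\chi(b)\|\leq\sum_{l\geq k}\eps_l=2\eps_k$. Together with \eqref{inultra}, this shows that the restriction of $\chi$ to $G_D$ is admissible.

Since $g$ belongs to every $E_l$, we have $\|(\chi-\chi_0)(g)\|\leq\sum_l\eps_l=1/10$. Given $j$, take $k$ with $j\in J'_k$ and let $z=y_j(i_k)$. Then (b) gives $\|\eta_l(z)\|\leq\eps_l$ for all $l$: for $l<k$ because $j\in J_{l+1}$, for $l=k$ directly, and for $l>k$ because $z$ belongs to $E_l$. Hence $\|(\chi-\chi_0)(z)\|\leq1/10$.
\end{proof}

\begin{proposition}\label{embed}
The group $G$ embeds as a dense subgroup of $\T_R^\kappa$ in such a way that $G$ has property $\h_n$ and every generic sequence in $G^n$ accumulates at a point of $P^n$.
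\end{proposition}

\begin{proof}
Make one list, indexed by $\rho<\kappa$, of all nonzero elements of $G$ and all sparse sequences in $G^{n+1}$. Sparse sequences exist, since $P$ is infinite. We attach to the $\rho$-th item a countable saturated set $D(\rho)$ and an admissible character $\phi_\rho$ of $G_{D(\rho)}$.

If the item is an element $g$, apply Proposition \ref{approx} to a character with $\chi_0(g)=\tau$ and to any sparse sequence. Then $\phi_\rho(g)\neq0$. If the item is a sequence $(y_j)$, Lemma \ref{interp}(2) gives $\chi_0$ with $\|\chi_0(y_j(i))-\tau\|\leq\eps_1=1/20$ for all $j$ and $i$. Proposition \ref{approx}, with $g=0$, then gives $\phi_\rho$ such that
\begin{equation}\label{away}
\max_{0\leq i\leq n}\|\phi_\rho(y_j(i))\|\geq\frac13-\frac1{20}-\frac1{10}>\frac16\qquad\text{for all }j.
\end{equation}

Choose distinct elements $g_\rho\in P_0\setminus\bigcup_{\sigma\leq\rho}D(\sigma)$, and fix $\theta\in\T_R$ with $c\theta\neq0$ for all nonzero $c\in R$. By Lemma \ref{extend} we can extend $\phi_\rho$ to an admissible character of $G$ that takes the value $\theta$ at $g_\rho$ and vanishes on the rest of $P_0\setminus D(\rho)$. Then $\phi_\sigma(g_\rho)=0$ for $\sigma<\rho$, so the $\phi_\rho$ are linearly independent over $R$.

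The diagonal map $(\phi_\rho)_{\rho<\kappa}\colon G\to\T_R^\kappa$ is injective. Its image is dense, because by independence no nonzero continuous character of $\T_R^\kappa$ vanishes on it. In the induced topology, \eqref{away} gives property $\h_n$, and \eqref{adm} says that $\mathbf x^\alpha$ accumulates at $a^\alpha$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be an infinite Abelian group, torsion-free or of prime exponent, with $|G|=|G|^\omega\leq2^\cc$, and let $n\geq1$. Then $G$ admits a Hausdorff group topology in which, for every $m\in\N$ and every $X\subseteq G^m$, the following are equivalent:
\begin{enumerate}
\item $X$ is covered by finitely many flats of dimension at most $n$.
\item The closure of $X$ is countably compact.
\item $X$ is contained in a selectively pseudocompact subspace of $G^m$.
\end{enumerate}
In particular, $G^n$ is countably compact, while no product of $n+1$ infinite subsets of $G$ is selectively pseudocompact.
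\end{theorem}

\begin{proof}
Give $G$ the topology of Proposition \ref{embed}. We show by induction on $d\leq n$ that $G^d$ is countably compact. This is trivial for $d=0$. Let $d\geq1$ and consider a sequence in $G^d$.

If it is not generic, it has a subsequence in a hyperplane, which accumulates by (F1) and the inductive hypothesis. If it is generic, append $n-d$ coordinates to each term, using pairwise distinct elements of $P$ that lie outside the supports of all the terms. The new sequence is generic in $G^n$. So it accumulates, and hence the original sequence does too.

By (F1), a finite union of flats of dimension at most $n$ is now closed and countably compact. Thus (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{flats}. The last assertion follows from Corollary \ref{nocompact}.
\end{proof}

The theorem applies, for instance, to the Boolean group and the free Abelian group of cardinality $\cc$, and to the additive group of real numbers. It answers Questions \ref{Qprod} and \ref{Qpow}.

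\begin{corollary}\label{answers}
There is a countably compact group whose square is not selectively pseudocompact. A cardinal $\alpha$ is, for some topological group $G$, the least one such that $G^\alpha$ is not selectively pseudocompact if, and only if, $1\leq\alpha<\omega$.
\end{corollary}

\begin{proof}
Theorem \ref{main} realizes $\alpha=n+1$ for every $n\geq1$, and $\Z$ realizes $\alpha=1$. Infinite values are excluded by Theorem \ref{finite}.
\end{proof}

The power $G^{n+1}$ in Theorem \ref{main} is in particular not countably pracompact. So the theorem of \cite{BRZ} holds without Martin's Axiom, and at every finite exponent.

\section{Property $\h_n$, duality and rigidity}

Here $G$ carries the topology constructed for Theorem \ref{main}. Like the groups of \cite{GM}, it can be recovered from its dual group.

\begin{corollary}
The group $G$ has no infinite compact subsets and is Pontryagin reflexive.
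\end{corollary}

\begin{proof}
Compact subsets are finite by Corollary \ref{nocompact}. Every pseudocompact Abelian group with this property is reflexive \cite[Theorem 6.1]{GM}.
\end{proof}

When $G$ is torsion-free, it can even be recovered from its underlying space. In this case $G$ is a $\gd$-dense subgroup of $\T^\kappa$. We use the standard fact that a $\gd$-dense subspace $X$ of $\T^\kappa$ satisfies $\beta X=\T^\kappa$. It holds because $X$ projects onto every countable subproduct and continuous real-valued functions on $X$ factor continuously through such projections; see \cite[Section 1.7]{AT}. In particular $X$ is connected. As $\kappa$ is uncountable, each nonempty $\gd$-subset of $\T^\kappa$ contains infinitely many disjoint nonempty closed $\gd$-sets. So $X$ remains $\gd$-dense when finitely many points are removed.

\begin{lemma}\label{affine}
Let $G$ be torsion-free. Suppose that $X\subseteq G$ is $\gd$-dense in $\T^\kappa$ and that $X\times G^{n-1}$ is countably compact. Then every continuous map $f\colon X\to G$ has the form $f(x)=kx+a$ with $k\in\Z$ and $a\in G$.
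\end{lemma}

\begin{proof}
Let $\Gamma\subseteq G^2$ be the graph of $f$. The space $\Gamma\times G^{n-1}$ is countably compact, so it is covered by finitely many hyperplanes of $G^{n+1}$. By (F2), those whose equations involve one of the last $n-1$ variables cannot cover $\{\gamma\}\times G^{n-1}$ for any $\gamma\in\Gamma$. Hence $\Gamma$ is covered by finitely many distinct hyperplanes $\ell_1,\ldots,\ell_r$ of $G^2$.

Two of these have at most one common point. So the closed sets $X_i=\{x\in X\colon(x,f(x))\in\ell_i\}$ are pairwise disjoint outside a finite set $F$. Since $X\setminus F$ is connected and dense in $X$, some $X_i$ equals $X$. Thus
\[
vf(x)=ux+b\qquad(x\in X)
\]
for some $b\in G$ and integers $u,v$, not both zero. As $X$ is infinite, $v\neq0$.

The map $f$ extends continuously to a self-map of $\T^\kappa$, which satisfies the same identity. Restricting it to one coordinate circle and projecting onto that circle, we get a continuous $q\colon\T\to\T$ such that $vq(t)-ut$ is constant. Comparing degrees gives $u=vk$, where $k=\deg q$. Then $v(f(x)-kx)=b$ on $X$. Since $G$ is torsion-free, $f(x)-kx$ is constant.
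\end{proof}

\begin{theorem}\label{rigid}
Every infinite torsion-free Abelian group $G$ with $|G|=|G|^\omega\leq2^\cc$ admits a connected, countably compact group topology in which the only continuous maps $G^m\to G$, $m\in\N$, are
\[
(x_1,\ldots,x_m)\mapsto k_1x_1+\cdots+k_mx_m+a,\qquad k_i\in\Z,\ a\in G.
\]
\end{theorem}

\begin{proof}
Take the topology of Theorem \ref{main}, for any $n$. The case $m=1$ is Lemma \ref{affine} with $X=G$. If $f\colon G\times G^{m-1}\to G$ is continuous, that case gives $f(x,y)=k(y)x+f(0,y)$ with $k(y)\in\Z$. Fix $g\neq0$. The map $y\mapsto k(y)g=f(g,y)-f(0,y)$ is continuous from a connected space to a countable one, so $k(y)$ is constant. Induction on $m$ finishes the proof.
\end{proof}

\begin{corollary}\label{unique}
Every topological group that is homeomorphic to one of the groups $G$ of Theorem \ref{rigid} is topologically isomorphic to it.
\end{corollary}

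\begin{proof}
Choose a homeomorphism onto $G$ that sends the identity to $0$, and use it to transport the multiplication. We get a continuous operation $x*y=k_1x+k_2y+a$ on $G$ with identity $0$. This forces $x*y=x+y$.
\end{proof}

A space is \emph{uniquely homogeneous} if for any two of its points $x,y$ exactly one autohomeomorphism sends $x$ to $y$. Barit and Renaud \cite{BR} showed that no compact metrizable space with more than two points is of this kind. Van Mill \cite{vM} constructed an infinite separable metrizable example, and \cite{AvM} develops the general theory. We know of no earlier infinite example that is countably compact, and we do not know whether there is a compact one.

\begin{theorem}\label{uh}
There is a connected, countably compact, uniquely homogeneous Tychonoff space of cardinality $\cc$.
\end{theorem}

\begin{proof}
Carry out the construction of Section 5 with $n=1$, taking for $G$ the free Abelian group on a basis $P$ of cardinality $\cc$. Let $\lambda\colon G\to\Z$ be the homomorphism that equals $1$ on $P$, and put
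\[
X=\lambda^{-1}(\{1,-1\}).
\]
Injective sequences in $G$ are generic, so by Proposition \ref{embed} they accumulate at points of $P\subseteq X$. Hence $X$ is countably compact and meets every infinite closed subset of $G$. Every nonempty closed $\gd$-subset of $\T^\cc$ has infinite intersection with $G$. So $X$ is $\gd$-dense in $\T^\cc$, and therefore connected.

By Lemma \ref{affine}, an autohomeomorphism of $X$ has the form $x\mapsto kx+a$. Then $t\mapsto kt+\lambda(a)$ maps $\{1,-1\}$ onto itself, so $k=\pm1$ and $\lambda(a)=0$. Conversely, every such map is an autohomeomorphism of $X$. Given $x,y\in X$, exactly one of them sends $x$ to $y$, namely the one with $k=\lambda(x)\lambda(y)$ and $a=y-kx$.
\end{proof}

\end{document}
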